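# Statistical inference across time scales: a short proof for all sampling rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval and Hoffmann studied the estimation of the intensity of a discretely observed compound Poisson process with jumps ±1. They established local asymptotic normality at microscopic, intermediate and macroscopic scales. They also showed that the quadratic variation estimator is efficient at the two extremes but not in between, and that one Newton step restores efficiency. We give a single short proof of these results. It rests on the identity $(z-1)+(z^{-1}-1)=-(z-1)(z^{-1}-1)$, which bounds every Taylor coefficient of the likelihood ratio uniformly over all scales. The proof also removes the two restrictions on the sampling step that Duval and Hoffmann expected to be unnecessary.

## 1. Introduction

### 1.1 The model

Let $(X_t)$ be a compound Poisson process with unknown intensity $\vartheta>0$ and equiprobable jumps $\pm1$. We observe the increments
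$$Y_i=X_{i\Delta}-X_{(i-1)\Delta},\qquad 1\le i\le n=\lfloor T/\Delta\rfloor .$$
Throughout, $\vartheta$ is fixed, $T\to\infty$, and the step $\Delta=\Delta_T$ is subject only to
$$T/\Delta\to\infty. \tag{1}$$
The regime is *microscopic* if $\Delta\to0$, *intermediate* if $\Delta\to\Delta_\infty\in(0,\infty)$, and *macroscopic* if $\Delta\to\infty$. We write $A\sim B$ for $A/B\to1$.

Put $x=\vartheta\Delta$. The increments are independent copies of $Y=U-V$, where the numbers $U,V$ of upward and downward jumps are independent Poisson variables with mean $x/2$. Hence
$$f_x(k):=P(Y=k)=e^{-x}\mathcal I_{|k|}(x),\qquad \mathcal I_\nu(x)=\sum_{m\ge0}\frac{(x/2)^{2m+\nu}}{m!\,(m+\nu)!}.$$
For each $k\in\mathbb Z$, this is an entire function of $x$ that is positive on $(0,\infty)$. Termwise differentiation gives the score for the parameter $\log x$:
$$S=x\,\partial_x\log f_x(Y)=x\,\frac{\mathcal I_{|Y|+1}(x)}{\mathcal I_{|Y|}(x)}+|Y|-x. \tag{2}$$
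Define
$$J(x)=ES^2,\qquad I=\frac{nJ(x)}{\vartheta^2},\qquad \sigma^2=\frac{\vartheta}{T}+\frac{2\vartheta^2\Delta}{T},\qquad R(x)=\frac{1+2x}{x}\,J(x).$$
Then $I$ is the Fisher information of the sample, and
$$I\sigma^2=\frac{n\Delta}{T}\,R(x),\qquad \frac{n\Delta}{T}\to1. \tag{3}$$

Let $\ell(\theta)=\sum_i\log f_{\theta\Delta}(Y_i)$ be the log-likelihood. The quadratic variation estimator and its one-step correction are
$$\hat\vartheta=\frac1T\sum_{i=1}^nY_i^2,\qquad \hat\vartheta^{OS}=\hat\vartheta-\frac{\ell'(\hat\vartheta)}{\ell''(\hat\vartheta)}.$$
If $\hat\vartheta=0$ or $\ell''(\hat\vartheta)=0$, define $\hat\vartheta^{OS}$ arbitrarily. We shall see that this event has probability tending to zero.

### 1.2 Previous results

The best results I know on this problem are those of Duval and Hoffmann [5]. Theorem numbers and comparisons refer to the arXiv version of their paper.

- **Theorems 2.2 and 2.4** give local asymptotic normality (LAN) in the intermediate and microscopic regimes. The proof checks a criterion of Ibragimov and Hasminskii, using expansions of Bessel functions and an inequality of Nåsell.
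- **Theorem 2.5** gives LAN in the macroscopic regime, provided that $T/\Delta^{5/4}=o\big((\log(T/\Delta))^{-1/4}\big)$. For $\Delta=T^\alpha$ this requires $\alpha>4/5$. It has a separate proof, by randomisation, Fourier and tail estimates, and Le Cam equivalence. The authors call the rate condition "presumably superfluous".
- **Theorem 2.6** gives the asymptotic normality of $\hat\vartheta$, and so its efficiency at the two extreme scales.
- **Theorem 2.7** shows that $\hat\vartheta$ is inefficient when $0<\liminf\Delta\le\limsup\Delta\le1/(4\vartheta)$. The proof differentiates the information and uses a Bessel inequality of Baricz. Larger steps are supported by numerical evidence only.
- **Theorem 2.9** states that $\hat\vartheta^{OS}$ is efficient in all three regimes. Its proof is a reference to the general theory of one-step estimators.

Duval [4] later studied the loss of identifiability under macroscopic sampling for more general jump laws. Alzaid and Omair [1] discuss likelihood and moment estimation for differences of Poisson variables, and Denakpo and Ouimet [3] give local limit expansions for their laws. I know of no later simplification of the proofs in [5].

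### 1.3 The theorem

**Theorem.** *Assume (1).*

**(a) Information.** *The function $R$ is continuous on $(0,\infty)$, and*
$$1<R(x)\le1+\frac{\min(2x^2,4)}{x+2x^2}<2. \tag{4}$$
*Moreover, $I\sim T/\vartheta$ in the microscopic regime and $I\sim T/(2\vartheta^2\Delta)$ in the macroscopic regime. In the intermediate regime, with $y=\vartheta\Delta_\infty$,*
$$I\sim T\Delta_\infty\sum_{k\in\mathbb Z}\Big(\frac{\mathcal I_{|k|+1}(y)}{\mathcal I_{|k|}(y)}+\frac{|k|}{y}-1\Big)^2f_y(k). \tag{5}$$

**(b) LAN.** *We have $I\to\infty$ and*
$$\ell(\vartheta+vI^{-1/2})-\ell(\vartheta)=v\xi_T-\tfrac12v^2+r_T(v),$$
*where $\xi_T\Rightarrow\mathcal N(0,1)$ and, for every $K>0$,*
$$\sup_{|v|\le K}\big(|r_T(v)|+|r_T'(v)|+|r_T''(v)|\big)=O_P(I^{-1/2}).$$

**(c) Quadratic variation.** *We have $(\hat\vartheta-\vartheta)/\sigma\Rightarrow\mathcal N(0,1)$. In the microscopic and macroscopic regimes, $I\sigma^2\to1$. If $0<\liminf\Delta\le\limsup\Delta<\infty$, then $\liminf I\sigma^2>1$.*

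**(d) One-step estimator.** *We have $\sqrt I\,(\hat\vartheta^{OS}-\vartheta)=\xi_T+o_P(1)\Rightarrow\mathcal N(0,1)$.*

Since (b) is locally uniform in $v$, LAN also holds with $I$ replaced by any of its equivalents in (a). The theorem therefore contains all six theorems listed above. We have corrected two misprints in [5]. The local parameter is scaled by $I^{-1/2}$, and the term $|k|/y$ in (5) has a plus sign, as it does in the score computed there.

**What is new.** One argument covers every scale. It uses Jensen's inequality, Lyapunov's central limit theorem and Cauchy's estimate for derivatives. It needs no Bessel inequalities or asymptotics, no Gaussian approximation of the law of an increment, and no general theorem on LAN or one-step estimators. The statement is also stronger than that of [5]: the macroscopic rate condition and the bound $1/(4\vartheta)$ are removed, and $\Delta$ need not converge.

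We do not treat the Le Cam equivalence that [5] uses as a tool, or the inhomogeneous extension announced without proof in its discussion section.

## 2. Two formulas for the likelihood ratio

Put
$$\lambda=x/2,\qquad N=U+V,\qquad b=\min(x,1).$$
Expand the likelihood ratio of one observation in powers of $u\in\mathbb C$:
$$\frac{f_{x(1+u)}(k)}{f_x(k)}=1+\sum_{j\ge1}a_j(k)u^j,\qquad a_j(k)=\frac{x^j\,\partial_x^jf_x(k)}{j!\,f_x(k)}. \tag{6}$$
We abbreviate $a_j(Y)$ to $a_j$, so that $a_1=S$.

For the Poisson probabilities $p_\mu(m)=e^{-\mu}\mu^m/m!$, the same expansion defines the Charlier polynomials:
$$e^{-\mu u}(1+u)^m=\sum_{j\ge0}c_j^\mu(m)\frac{u^j}{j!},\qquad c_j^\mu(m)=\frac{\mu^j\,\partial_\mu^jp_\mu(m)}{p_\mu(m)}.$$
In particular, $c_1^\mu(m)=m-\mu$ and $c_2^\mu(m)=(m-\mu)^2-m$. If $M$ has law $p_\mu$, then
$$E\big[e^{-\mu u}(1+u)^M\,e^{-\mu t}(1+t)^M\big]=e^{\mu ut}.$$
Comparing coefficients gives the classical relations
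$$Ec_j^\mu(M)=0,\qquad E\big[c_j^\mu(M)^2\big]=j!\,\mu^j\qquad(j\ge1). \tag{7}$$

**Lemma 1.** *For every $j\ge1$,*
$$a_j=\frac1{j!}\,E\big[c_j^x(N)\mid Y\big]=\frac{(-1)^j}{j!\,\lambda^j}\,E\big[c_j^\lambda(U)\,c_j^\lambda(V)\mid Y\big]. \tag{8}$$
*Consequently,*
$$Ea_j=0,\qquad Ea_j^2\le\min\Big(\frac{x^j}{j!},1\Big)\le b^j,\qquad ES^4\le25\,b. \tag{9}$$

*Proof.* We have $f_x(k)=\sum_mp_x(m)P(Y=k\mid N=m)$, and the conditional probabilities do not depend on $x$. This sum is $e^{-x}$ times an everywhere convergent power series, so it may be differentiated termwise. This gives the first formula.

For the second, let $G(z)=e^{\lambda(z-1)}=\sum_mp_\lambda(m)z^m$. Then $f_{2\lambda}(k)$ is the coefficient of $z^k$ in $G(z)G(z^{-1})$. Differentiating this product in $\lambda$ multiplies it by
$$(z-1)+(z^{-1}-1)=-(z-1)(z^{-1}-1).$$
Therefore
$$\partial_\lambda^j\big[G(z)G(z^{-1})\big]=(-1)^j\,\partial_\lambda^jG(z)\;\partial_\lambda^jG(z^{-1}).$$
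Taking the coefficient of $z^k$ is an integration over $|z|=1$, so it commutes with $\partial_\lambda$. Hence
$$\partial_\lambda^jf_{2\lambda}(k)=(-1)^j\sum_{m-l=k}\partial_\lambda^jp_\lambda(m)\,\partial_\lambda^jp_\lambda(l).$$
Multiply by $\lambda^j/(j!\,f_x(k))$ and use $\lambda^j\partial_\lambda^j=x^j\partial_x^j$ to obtain the second formula.

The first formula and (7) give $Ea_j=0$. Now apply conditional Jensen to each formula in (8). By (7), the first gives $Ea_j^2\le x^j/j!$. By (7) and the independence of $U$ and $V$, the second gives $Ea_j^2\le1$. In the same way, since $E(M-\mu)^4=\mu+3\mu^2$,
$$ES^4\le\min\big(x+3x^2,\ (3+2/x)^2\big)\le25\,b.\qquad\square$$

For $j=1$, the first formula is Fisher's identity: the observed score is the conditional mean of the complete-data score. The second formula is related to Campbell's expansion of the bivariate Poisson law [2]. Giving $U$ and $V$ a common Poisson component, while keeping their means fixed, has the same effect on $U-V$ as lowering the intensity.

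## 3. The information: proof of (a)

Since $\log Ee^{tY}=x(\cosh t-1)$, the odd cumulants of $Y$ vanish and the even ones all equal $x$. Thus $EY^{2m}$ is a polynomial in $x$ of degree $m$ with no constant term. In particular, $EY^2=x$ and $EY^4=x+3x^2$. The variable $Q=Y^2-x$ therefore satisfies
$$EQ=0,\qquad EQ^2=x+2x^2,\qquad EQ^4\le EY^8+x^4\le C(x+x^4), \tag{10}$$
where $C$ is an absolute constant.

The next lemma is the Cramér–Rao inequality for $Y^2$ with an exact remainder.

**Lemma 2.** *For every $x>0$,*
$$R(x)=1+\frac{4\,Ea_2^2}{x+2x^2}\qquad\text{and}\qquad Ea_2^2>0.$$

*Proof.* From $(N-x)^2=Y^2+4(U-\lambda)(V-\lambda)$ we get
$$c_2^x(N)=Q+4(U-\lambda)(V-\lambda)-(N-x).$$
Condition on $Y$. By (8), this gives $2a_2=Q-4\lambda S-S$, that is,
$$(1+2x)S=Q-2a_2. \tag{11}$$

By the definition of $a_2$, we have $2E[Y^ma_2]=x^2\,\partial_x^2\,EY^m$ for every integer $m\ge0$. Termwise differentiation is justified because $|f_z(k)|\le e^{2y}f_y(k)$ for complex $|z|\le y$, and $f_y$ has moments of all orders. Taking $m=0,2,4$ gives
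$$E[Qa_2]=0,\qquad E[Y^4a_2]=3x^2.$$
The second equality shows that $Ea_2^2>0$. The first shows that the two terms on the right of (11) are orthogonal, so
$$(1+2x)^2J(x)=x+2x^2+4Ea_2^2.$$
Divide by $x+2x^2$. $\square$

Lemma 2 and the bound $Ea_2^2\le\min(x^2/2,1)$ prove (4). In particular, $R(x)\to1$ as $x\to0$ and as $x\to\infty$. By (3), this gives the microscopic and macroscopic equivalents of $I$.

The terms of the series $J(x)=\sum_ka_1(k)^2f_x(k)$ are continuous in $x$. By the Cauchy–Schwarz inequality, (9) and Chebyshev's inequality, its tail satisfies
$$E\big[S^2\mathbf 1_{\{|Y|>m\}}\big]\le5\sqrt x/m.$$
The series thus converges locally uniformly, so $J$ and $R$ are continuous. In the intermediate regime we get $I\sim T\Delta_\infty J(y)/y^2$, which is (5) by (2). This proves (a).

For later use we record
$$\frac b3\le\frac{x}{1+2x}\le J(x)\le b\le 1,\qquad nb=\min(\vartheta n\Delta,\,n)\to\infty. \tag{12}$$
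The bounds on $J$ come from (4) and (9), and the limit comes from (1) and $T\to\infty$.

## 4. Local asymptotic normality: proof of (b)

We use the classical second-order expansion of the logarithm of a product, due to Le Cam (compare [6, Theorem 7.2]). We let the local parameter be complex, so that the derivatives of the remainder need no separate estimates.

Put $\delta=(nJ(x))^{-1/2}=(\vartheta\sqrt I)^{-1}$. By (12),
$$\delta\to0,\qquad n^{-1/2}\le\delta,\qquad \delta^2b\le3/n.$$
In particular, $I\to\infty$. The parameter $\vartheta+vI^{-1/2}$ corresponds to $u=\delta v$ in (6). Fix $K>0$. In this section, $\sup_v$ denotes the supremum over complex $|v|\le2K$. Write
$$\frac{f_{x(1+\delta v)}(Y_i)}{f_x(Y_i)}=1+w_i(v),\qquad w_i(v)=v\eta_i+\rho_i(v),$$
where
$$\eta_i=\delta\,a_1(Y_i),\qquad \rho_i(v)=\sum_{j\ge2}a_j(Y_i)(\delta v)^j.$$

*The linear terms.* The $\eta_i$ are independent and centred, with $\sum_iE\eta_i^2=1$. By (9) and (12),
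$$\sum_iE\eta_i^4\le25\,nb\,\delta^4\le75\,\delta^2.$$
Lyapunov's theorem, Chebyshev's inequality and the Cauchy–Schwarz inequality give, respectively,
$$\xi_T:=\sum_i\eta_i\Rightarrow\mathcal N(0,1),\qquad \sum_i\eta_i^2=1+O_P(\delta),\qquad \sum_i|\eta_i|^3=O_P(\delta). \tag{13}$$

*The higher terms.* For each $j$, the variables $a_j(Y_i)$ are independent and centred, with $L^2$ norm at most $b^{j/2}$. Their sum over $i$ therefore has $L^2$ norm at most $\sqrt n\,b^{j/2}$. By Minkowski's inequality, each of the two variables
$$\sup_v\Big|\sum_i\rho_i(v)\Big|\qquad\text{and}\qquad\Big(\sum_i\sup_v|\rho_i(v)|^2\Big)^{1/2}$$
has $L^2$ norm at most
$$\sqrt n\sum_{j\ge2}\big(2K\delta\sqrt b\big)^j\le\sqrt n\sum_{j\ge2}\big(2K\sqrt{3/n}\big)^j=O(n^{-1/2})=O(\delta). \tag{14}$$

*The logarithm.* Combine (13) and (14), using Cauchy–Schwarz for the cross term $\sum_i\eta_i\rho_i$ and the inequality $|w_i|^3\le4|v\eta_i|^3+4|\rho_i|^3$. This gives
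$$\sup_v\Big|\sum_iw_i-v\xi_T\Big|+\sup_v\Big|\sum_iw_i^2-v^2\Big|+\sum_i\sup_v|w_i|^3=O_P(\delta). \tag{15}$$
In particular, $\max_i\sup_v|w_i|\le1/2$ with probability tending to one. On this event, using the principal logarithm, the function
$$r_T(v)=\sum_i\log\big(1+w_i(v)\big)-v\xi_T+\tfrac12v^2$$
is holomorphic in $|v|<2K$. For real $v$ and large $T$, it is the remainder in (b).

Since $|\log(1+w)-w+w^2/2|\le|w|^3$ for $|w|\le1/2$, (15) gives $\sup_v|r_T(v)|=O_P(\delta)$. Cauchy's estimate then gives the same order for $r_T'$ and $r_T''$, uniformly on $|v|\le K$. This proves (b).

## 5. The estimators: proofs of (c) and (d)

**Proof of (c).** Put $Q_i=Y_i^2-x$. By (10) and (12), the Lyapunov ratio satisfies
$$\frac{EQ^4}{n(EQ^2)^2}\le\frac Cn\Big(\frac1x+1\Big)\le\frac{2C}{nb}\to0.$$
Hence $Z_T=\sum_iQ_i/\sqrt{n(x+2x^2)}\Rightarrow\mathcal N(0,1)$. Moreover,
$$\frac{\hat\vartheta-\vartheta}{\sigma}=\sqrt{\frac{n\Delta}{T}}\;Z_T-\frac{\vartheta(T-n\Delta)}{T\sigma}.$$
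Since $0\le T-n\Delta<\Delta$ and $\sigma^2\ge2\vartheta^2\Delta/T$, the last fraction is at most $\sqrt{\Delta/(2T)}\to0$. This proves asymptotic normality.

By (3), $I\sigma^2\sim R(\vartheta\Delta)$, which tends to $1$ in the two extreme regimes. On any compact subset of $(0,\infty)$, the continuous function $R$ has a minimum strictly greater than $1$, by (4). This gives the last assertion. $\square$

**Proof of (d).** Let $\hat v=\sqrt I\,(\hat\vartheta-\vartheta)$. By (c) and $I\sigma^2\le R(x)<2$, we have $\hat v=O_P(1)$. Since $I\to\infty$, it follows that $P(\hat\vartheta>0)\to1$. Differentiate the expansion in (b) and evaluate at $\hat v$. By local uniformity,
$$I^{-1/2}\ell'(\hat\vartheta)=\xi_T-\hat v+o_P(1),\qquad I^{-1}\ell''(\hat\vartheta)=-1+o_P(1).$$
So the Newton step is defined with probability tending to one, and
$$\sqrt I\,(\hat\vartheta^{OS}-\vartheta)=\hat v-\frac{\xi_T-\hat v+o_P(1)}{-1+o_P(1)}=\xi_T+o_P(1).\qquad\square$$
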